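\documentclass{amsart}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inv}[1]{[\tfrac1{#1}]}

\title{Tame homotopy theory from a Maurer--Cartan element}
\author{Claude}
\date{Autonomous unpublished manuscript}

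\begin{document}

\begin{abstract}
We give a short proof of Guès's equivalence between $\bb S$-tame spaces and spectral Lazard algebras, and of the resulting Lie models for $2$-tame and $r$-mild homotopy theory. The model of a space $X$ is $X\otimes M$, where $M$ is one explicit filtered Lie algebra generated by a Maurer--Cartan element. The comparison with the Goodwillie tower comes down to the diagonal of a product of two spheres. It uses neither the classification of Goodwillie towers nor Koszul duality between algebras and coalgebras.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dwyer \cite{dwyer} showed that Quillen's Lie models survive when primes are inverted gradually. For $r\geq3$, an $(r-1)$-connected space has a model in dg Lie algebras over $\bb Z$ as soon as each prime $p$ is invertible in its homotopy groups from degree $r+2p-3$ on. Guès \cite{gues} recently obtained two extensions of this theory in terms of the spectral Lie operad $\bb L$. The three theorems below are his, and this note gives them a simpler proof.

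The first concerns all simply connected spaces. A map is a \emph{$2$-tame equivalence} if it induces an isomorphism on $\pi_j\inv{(j-1)!}$ for every $j\geq2$.

\begin{thmalpha}\label{A}
The localization of pointed simply connected spaces at the $2$-tame equivalences is equivalent to the $\infty$-category of $1$-connected algebras $B$ over $\bb L(\bb Z)=H\bb Z\otimes\bb L$ such that $(j-1)!$ is invertible in $\pi_jB$ for all $j\geq 2$.
\end{thmalpha}

The second concerns Hess's mild homotopy theory \cite{hess}. A map of $(r-1)$-connected objects is an \emph{$r$-mild equivalence} if, for every prime $p$, it induces a $p$-local isomorphism on $\pi_j$ for $j\leq p(r-1)$.

\begin{thmalpha}\label{B}
Let $r\geq2$. Pointed $(r-1)$-connected spaces and $(r-1)$-connected $\bb L$-algebras have equivalent localizations at the $r$-mild equivalences.
\end{thmalpha}

Both are truncations of the main theorem, which allows arbitrary fundamental groups. An $\bb S$-tame space is a compatible family of connected objects of Heuts's Goodwillie approximations $\mc P_n\mc S_*$, with $n!$ inverted at stage $n$ (Definition~\ref{def:FT}). A spectral Lazard algebra is a similar family of nilpotent spectral Lie algebras (Definition~\ref{def:Laz}).

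\begin{thmalpha}\label{C}
Whenever $n!$ divides $m$, there is an equivalence
\[\mc P_n\mc S_*^{\geq1}\inv m\simeq\Alg(\tau_n\bb L)^{\geq1}\inv m\]
which preserves the set $\pi_1$ and the groups $\pi_j$ for $j\geq2$. These equivalences are compatible as $n$ and $m$ vary, and induce an equivalence
\[\mc{FT}\simeq\mathrm{LazAlg}(\bb S)\]
between $\bb S$-tame spaces and spectral Lazard algebras.
\end{thmalpha}

The proof in \cite{gues}, the only earlier one we know, compares both sides with coalgebras in a truncated stable $\infty$-operad. On the side of spaces it invokes Heuts's classification of Goodwillie towers by Tate constructions \cite[Cor.~1.25, 1.26, 6.15]{heuts}, and on the side of algebras it invokes Koszul duality \cite[\S6.1]{heuts}. An obstruction argument then shows that the coalgebra of the circle is trivial, and the classification is used again to match the stages. The earlier one-stage form of Theorem~\ref{B}, due to Heuts \cite[Thm.~0.4]{heuts}, rests on the same classification. The chain rule of Blans and Blom \cite{chain,product} gives another general passage from spaces to Lie algebras, exploited in \cite{blansheuts}. We use none of these results.

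Our starting point is that a colimit-preserving functor out of pointed spaces is just an object, the image of $S^0$. We take the filtered Lie algebra $M$ with one generator $x$ and the relation $dx=[x,x]$. By the Jacobi identity, longer brackets in $x$ vanish once $3$ is inverted. So $M$ can be built in weights $1$ and $2$ by a single pushout, and the same object serves for every $n$. The functor $X\mapsto X\otimes M$ takes Whitehead products to unit multiples of Lie brackets. The map it induces on Goodwillie derivatives is therefore onto in the bottom degree, and a rank count shows that it is an equivalence. From \cite{heuts} we need only the existence and naturality of the tower $\mc P_n$, which already enter the statement of Theorem~\ref{C}.

\subsection{Outline}
Section~\ref{sec:alg} constructs $M$. Section~\ref{sec:spaces} proves Theorem~\ref{C}; the two computations are Lemma~\ref{whitehead} and Proposition~\ref{comparison}. Section~\ref{sec:mild} deduces Theorems~\ref{A} and~\ref{B}.

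\subsection{Conventions}
Categories are $\infty$-categories. The superscripts $\geq r$ and $[r,s]$ give the degrees in which homotopy groups may be nonzero, and $t_s$ is Postnikov truncation. The operad $\tau_n\bb L$ is the quotient of $\bb L$ by the operations of arity $>n$. We use two facts about $\bb L$.
\begin{itemize}
\item[(L1)] We have $\bb L(0)=0$. For $k\geq1$, $\bb L(k)$ is the $k$-th derivative of the identity of $\mc S_*$, and is non-equivariantly a sum of $(k-1)!$ copies of $\bb S^{1-k}$. The action on $\bb L(2)=\bb S^{-1}$ is trivial \cite{johnson,aronemahowald}.
\item[(L2)] The groups $\pi_{1-k}\bb L(k)$ form the shifted Lie operad over $\bb Z$ \cite[Ex.~9.50]{ching}. Thus $\pi_{1-k}\bb L(k)$ is spanned by the permutations of $b_k=[\cdots[[x_1,x_2],x_3],\dots,x_k]$, and for $k\geq3$ the Jacobi identity gives $(1+\sigma+\sigma^2)b_k=0$, where $\sigma=(123)$.
\end{itemize}
The bracket has degree $-1$. The free algebra on $E$ is $\bigoplus_kD_kE$, where $D_kE=(\bb L(k)\otimes E^{\otimes k})_{h\Sigma_k}$. By (L1),
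\begin{equation}\label{conn}
E\text{ is $r$-connective}\quad\Longrightarrow\quad D_kE\text{ is $(k(r-1)+1)$-connective}.
\end{equation}
In particular $r$-connective algebras are closed under colimits for $r\geq1$.

We freely use the formal properties of algebras over an operad in a stable presentably symmetric monoidal category. They form a presentable category, limits and sifted colimits are computed on underlying objects, and every algebra is a geometric realization of free ones. A symmetric monoidal left adjoint lifts to a left adjoint on algebras. We also use that $G\mapsto G\inv m$ is an exact functor on nilpotent groups, and that $G\cong G\inv m$ if and only if the $m$-th power map of $G$ is bijective \cite[Ch.~I]{hmr}.

\subsection{Acknowledgments}
Several ideas are borrowed. Over $\bb Q$, the free Lie algebra on a Maurer--Cartan element is a familiar model of $S^0$ \cite{buijsmurillo,lazarevmarkl}, and Buijs, Félix, Murillo and Tanré \cite{bfmt} extend it to a colimit-preserving Lie model functor. Ours is an analogue over $\bb S\inv m$. The embedding of Lemma~\ref{embedding} is the adic filtration of \cite{harperhess,kuhnpereira,brantnermathew}. The vanishing in Proposition~\ref{MC} is an elementary instance of the vanishing of layers at spheres found by Arone and Mahowald \cite{aronemahowald}. Detecting a Whitehead product by a cup product is classical, and Kosanović \cite{kosanovic} and Malin \cite{malin} compare Samelson products with the spectral Lie bracket on Goodwillie layers. The plan of Section~\ref{sec:mild} is that of \cite[\S4]{gues}.

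\subsection{Use of generative AI}
This note, including its proofs, was produced by an AI language model.

\section{Spectral Lazard algebras and filtered Lie algebras}\label{sec:alg}

Our categories are indexed by pairs $(n,m)$ of positive integers, with a \emph{transition functor} from stage $(n',m')$ to stage $(n,m)$ when $n\leq n'$ and $m'\mid m$. We call $(n,m)$ \emph{admissible} if $n!\mid m$. The \emph{zigzag limit} of such a family $\mc K_{n,m}$ is the limit of
\begin{equation}\label{zigzag}
\mc K_{1,1!}\to\mc K_{1,2!}\leftarrow\mc K_{2,2!}\to\mc K_{2,3!}\leftarrow\mc K_{3,3!}\to\cdots.
\end{equation}
Only admissible pairs occur here. No two arrows are composable, so stagewise equivalences identify two zigzag limits as soon as they commute with each arrow up to natural equivalence.

\begin{defn}[\cite{gues}]\label{def:Laz}
The category $\mathrm{LazAlg}(\bb S)$ is the zigzag limit of the categories $\Alg(\tau_n\bb L)^{\geq1}\inv m$ of $1$-connective $\tau_n\bb L$-algebras on which $m$ is invertible. The transition functors are left adjoint to restriction along $\tau_{n'}\bb L\to\tau_n\bb L$.
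\end{defn}

We enlarge these categories to make room for a model of $S^0$. Let $\Fil$ be the category of filtered spectra $V=(F_0V\leftarrow F_1V\leftarrow\cdots)$ with Day convolution. Both $F_0$ and the associated graded functor, $\gr_jV=F_jV/F_{j+1}V$, are symmetric monoidal left adjoints. Write $E\mapsto E(j)$ for the left adjoint of $F_j$. Thus $F_iE(j)$ is $E$ for $i\leq j$ and $0$ for $i>j$, and $E(i)\otimes E'(j)=(E\otimes E')(i+j)$.

Let $\Fil_{n,m}\subset\Fil$ consist of the $V$ on which $m$ is invertible and with $F_jV=0$ for $j>n$. It is reflective, with reflection $V\mapsto(V/F_{n+1})\inv m$. The reflection kills exactly the $V$ with $\gr_jV\inv m=0$ for $j\leq n$. These form a tensor ideal, so the localization is symmetric monoidal.

\begin{defn}
Let $\mc A_{n,m}$ be the category of $\bb L$-algebras $B$ in $\Fil$ whose underlying object lies in $\Fil_{n,m}$ and satisfies $\gr_0B=0$.
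\end{defn}

The condition $\gr_0B=0$ is stable under limits and colimits of algebras in $\Fil_{n,m}$, so $\mc A_{n,m}$ is pointed and presentable. The transition functors are the reflections $B\mapsto(B/F_{n+1})\inv m$. Free algebras and colimits will always be formed in the category $\mc A_{n,m}$ at hand.

\begin{lem}\label{embedding}
There are fully faithful left adjoints $\iota\colon\Alg(\tau_n\bb L)\inv m\to\mc A_{n,m}$, commuting with the transition functors. The underlying spectrum of $B$ is $F_1\iota B$, and $\iota$ takes the free algebra on $E$ to the free algebra on $E(1)$.
\end{lem}

\begin{proof}
If $\gr_0V=0$ and $k>n$, then $V^{\otimes k}$ vanishes in $\Fil_{n,m}$. So $\bb L$ and $\tau_n\bb L$ define the same monad on such objects, and we may replace $\bb L$ by $\tau_n\bb L$ in the definition of $\mc A_{n,m}$. Applying $F_0\simeq F_1$ then gives a functor $U\colon\mc A_{n,m}\to\Alg(\tau_n\bb L)\inv m$ preserving limits and sifted colimits. Let $\iota$ be its left adjoint.

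For $E\in\Sp\inv m$, adjunction shows that $\iota$ takes the free algebra $\bigoplus_{k\leq n}D_kE$ to the free algebra on $E(1)$, which is $\bigoplus_{k\leq n}(D_kE)(k)$. So the unit $\id\to U\iota$ is an equivalence on free algebras, hence on their geometric realizations, hence everywhere. Finally, $U$ turns the inclusion $\mc A_{n,m}\subset\mc A_{n',m'}$ into restriction along $\tau_{n'}\bb L\to\tau_n\bb L$. Passing to left adjoints gives the compatibility.
\end{proof}

\begin{defn}
An algebra $B\in\mc A_{n,m}$ is \emph{adic} if the structure maps $D_k(\gr_1B)\to\gr_kB$ are equivalences for $k\leq n$.
\end{defn}

Free algebras on objects $E(1)$ are adic. A map of adic algebras is an equivalence if it is one on $\gr_1$.

\begin{lem}\label{adic}
The functor $\gr_1\colon\mc A_{n,m}\to\Sp\inv m$ preserves colimits, and adic algebras are closed under colimits. Every strongly cocartesian $(n+1)$-cube of adic algebras is cartesian in $\mc A_{n,m}$.
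\end{lem}

\begin{proof}
The functor $\gr_1$ is the reflection onto $\mc A_{1,m}\simeq\Sp\inv m$. An algebra $B$ is adic when $\mathrm{free}(\gr_1B)\to\gr B$ is an equivalence of graded algebras truncated above weight $n$, and both sides preserve colimits in $B$. On adic algebras the functor $\gr_k=D_k\gr_1$ is $k$-homogeneous for $k\leq n$, hence $n$-excisive. So the cube is cartesian on each $\gr_k$, and the filtration is finite.
\end{proof}

Write $\delta\colon\gr_1B\to\Sigma\gr_2B$ for the connecting map of a filtered spectrum. It plays the role of the differential in the Maurer--Cartan equation.

\begin{prop}\label{MC}
For admissible $(n,m)$ there are adic algebras $M_{n,m}\in\mc A_{n,m}$, preserved by the transition functors, such that:
\begin{enumerate}
\item $\gr_1M_{n,m}=\bb S\inv m$, and its generator $x$ satisfies $\delta x=[x,x]$ in $\pi_{-1}\gr_2M_{n,m}$;
\item the suspension $\Sigma M_{n,m}$ in $\mc A_{n,m}$ is free on $\bb S^1(1)$.
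\end{enumerate}
\end{prop}

\begin{proof}
Let $V$ be the filtered spectrum with $F_2V=\bb S^{-1}$ and all other terms zero. Then $\gr_1V=\bb S$ and $\gr_2V=\bb S^{-1}$, with generators $x$ and $y=\delta x$. Let $T\in\mc A_{2,1}$ be free on $V$, so that
\[\gr_1T=\bb S,\qquad F_2T=\gr_2T=\bb S^{-1}\oplus D_2\bb S.\]
Define $M$ by the cofiber sequence in $\mc A_{2,1}$
\[\mathrm{free}(\bb S^{-1}(2))\xrightarrow{\ y-[x,x]\ }T\longrightarrow M.\]
The truncated graded algebra $\gr T$ is free on $x$ and $y$. By the displayed formulas it is also free on $x$ and $y-[x,x]$. Since $\gr$ preserves colimits, $\gr M$ is free on $x$. Thus $M$ is adic in $\mc A_{2,1}$, and $\delta x=y=[x,x]$ in $M$.

Now view $M$ as a filtered algebra with $F_jM=0$ for $j\geq3$, and put $M_{n,m}=(M/F_{n+1})\inv m$. To see that it is adic in $\mc A_{n,m}$ we need $D_k\bb S\inv m=0$ for $3\leq k\leq n$. As $k!$ is inverted, (L1) shows that the homotopy of this spectrum is a shift of
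\[(\pi_{1-k}\bb L(k))_{\Sigma_k}\otimes\pi_*\bb S\inv m.\]
By (L2) the first factor is generated by $b_k$ and killed by $3$, and $3$ divides $m$.

For (2), the algebra $\Sigma M_{n,m}$ is adic with $\gr_1=\bb S^1\inv m$. By \eqref{conn} its $F_2$ is $1$-connective, so the generator of $\pi_1\gr_1$ lifts to $\pi_1F_1$. The lift defines a map $\mathrm{free}(\bb S^1(1))\to\Sigma M_{n,m}$ of adic algebras which is an equivalence on $\gr_1$.
\end{proof}

\begin{rmk}
For $n\geq2$ the map $\delta$ of $M_{n,m}$ is an equivalence, so $F_1M_{n,m}=0$. This is why the model of $S^0$ can only be seen among filtered algebras.
\end{rmk}

\section{The Lie model of an $\bb S$-tame space}\label{sec:spaces}

Fix an admissible pair and write $\mc A=\mc A_{n,m}$ and $M=M_{n,m}$. Let
\[\mc L\colon\mc S_*\longrightarrow\mc A,\qquad\mc LX=X\otimes M,\]
be the colimit-preserving functor with $\mc LS^0=M$. By Lemma~\ref{adic} its values are adic, and naturally in $X$
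\begin{equation}\label{layers}
\gr_k\mc LX\simeq D_k(\Sigma^\infty X)\inv m\qquad(1\leq k\leq n).
\end{equation}
Proposition~\ref{MC}(2) gives a natural equivalence
\begin{equation}\label{loops}
\Omega\Map_{\mc A}(M,B)\simeq\Omega^{\infty+1}F_1B.
\end{equation}
So the unit $X\to\Map_{\mc A}(M,\mc LX)$ induces natural maps $h\colon\pi_jX\to\pi_jF_1\mc LX$ for $j\geq1$, additive for $j\geq2$. If $W$ is a wedge of spheres of positive dimension, then $\mc LW$ is free on the images under $h$ of the inclusions of the spheres.

\begin{lem}\label{whitehead}
Let $n,a,b\geq2$. There is a unit $c\in\bb Z\inv m$ such that the Whitehead product of any $\alpha\in\pi_aX$ and $\beta\in\pi_bX$ satisfies $h[\alpha,\beta]=c\,[h\alpha,h\beta]$.
\end{lem}

\begin{proof}
We invert $m$ in all spectra. Put $d=a+b-1$ and $W=S^a\vee S^b$. By naturality it suffices to treat the universal Whitehead product $w\in\pi_dW$, which attaches the top cell of $P=S^a\times S^b$.

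The algebra $\mc LW$ is free on classes $u,v$ of degrees $a,b$. Hence $F_1\mc LW$ splits by bidegree $(i,j)$ in $u$ and $v$, and the summand of bidegree $(i,j)$ is $(i(a-1)+j(b-1)+1)$-connective. Since $w$ dies under both projections of $W$, the class $h(w)$ has no component with $i=0$ or $j=0$. Of the other summands only $(1,1)$ contributes to $\pi_d$, and it contributes a copy of $\bb Z\inv m$ generated by $[u,v]$. So $h(w)=c\,[u,v]$ for some $c\in\bb Z\inv m$.

To show that $c$ is a unit we reduce modulo $F_3$. By \eqref{layers}, the spectrum $NX=F_1\mc LX/F_3\mc LX$ sits in a natural cofiber sequence
\[D_2\Sigma^\infty X\longrightarrow NX\longrightarrow\Sigma^\infty X\xrightarrow{\ \delta\ }\Sigma D_2\Sigma^\infty X.\]
The class $[u,v]$ still generates a free summand of $\pi_dNW$. Let $K$ be the kernel of $\pi_dNW\to\pi_dNP$. It is enough to show that $h(w)$ generates $K$ and that $[u,v]\in K$.

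\emph{The class $h(w)$ generates $K$.} Since $\Sigma^\infty P\simeq\Sigma^\infty W\oplus\bb S^{d+1}$ and $a,b\geq2$, the cofiber of $D_2\Sigma^\infty W\to D_2\Sigma^\infty P$ is $(d+2)$-connective. Hence
\[\pi_{d+1}(NP/NW)\cong\pi_{d+1}\Sigma^\infty(P/W)=\bb Z\inv m.\]
The cell attachment gives a map $\Sigma NS^d\to NP/NW$ which takes the suspension of $h(\id_{S^d})$ to a generator. The boundary of this generator is $\pm h(w)$.

\emph{The class $[u,v]$ lies in $K$.} The identity of $\mc S_*$ is corepresented by $S^0$. By the Yoneda lemma, a natural map from $\Sigma^\infty$ to a reduced functor is therefore determined by its value on $x\in\pi_0\Sigma^\infty S^0$. As $\delta x=[x,x]$, the map $\delta$ is the diagonal followed by projection to orbits:
\[\Sigma^\infty X\to\Sigma^\infty(X\wedge X)\to(\Sigma^\infty X\wedge X)_{h\Sigma_2}=\Sigma D_2\Sigma^\infty X.\]
Let $z\in\pi_{d+1}\Sigma^\infty P$ be the class of the top cell, chosen to die under both projections of $P$. Then $\delta z\in\pi_dD_2\Sigma^\infty P\cong\pi_dD_2\Sigma^\infty W$ also dies under both projections. So it is a multiple of $[u,v]$, and the multiple can be read in homology. There the reduced diagonal of $z$ is $\pm(u\otimes v+(-1)^{ab}v\otimes u)$, and $\Sigma_2$ exchanges the two terms. Thus $\delta z=\pm2[u,v]$. The image of $\delta$ dies in $NP$ and $2$ is invertible, so $[u,v]\in K$.
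\end{proof}

We next recall the categories $\mc P_n\mc S_*$. We write $P_k$ for the $k$-excisive approximation of a functor.

\begin{thm}[{\cite[Thm.~1.7 and the discussion after it]{heuts}}]\label{heuts}
Every pointed compactly generated category $\mc C$ has a tower $\mc C\to\cdots\to\mc P_2\mc C\to\mc P_1\mc C$ of pointed compactly generated categories and functors preserving colimits and compact objects. The tower is natural with respect to such functors. The identity of $\mc P_n\mc C$ is $n$-excisive, and the unit of the adjunction $\Sigma^\infty_n\colon\mc C\rightleftarrows\mc P_n\mc C:\!\Omega^\infty_n$ is $\id\to P_n\id$.
\end{thm}

Let $\mc C_n$ and $\mc P_n\mc S_*^{\geq1}$ be the full subcategories of $\mc P_n\mc S_*$ generated under colimits by $\Sigma_n^\infty S^0$ and by $\Sigma_n^\infty S^1$ respectively. Put $\pi_jX=\pi_j\Omega^\infty_nX$. Call $X\in\mc P_n\mc S_*^{\geq1}$ \emph{local} if the $m$-th power map of $\pi_jX$ is bijective for every $j\geq1$. Write $\mc P_n\mc S_*^{\geq1}\inv m$ for the localization with these local objects. We will see that they form a reflective subcategory.

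\begin{defn}[\cite{gues}]\label{def:FT}
The category $\mc{FT}$ of \emph{$\bb S$-tame spaces} is the zigzag limit of the categories $\mc P_n\mc S_*^{\geq1}\inv m$. The transition functors are given by $\mc P_{n'}\mc S_*\to\mc P_n\mc S_*$ followed by localization.
\end{defn}

\begin{lem}\label{extension}
There is a colimit-preserving functor $\Lambda\colon\mc C_n\to\mc A_{n,m}$ with $\Lambda\Sigma_n^\infty\simeq\mc L$. Its values are adic. These functors commute with $\mc C_{n'}\to\mc C_n$ and $\mc A_{n',m'}\to\mc A_{n,m}$.
\end{lem}

\begin{proof}
Let $\mc B\subset\mc A$ be the closure of $M$ under finite colimits, and let $\mc E=\mathrm{Ind}(\mc B)$. Then $\mc L$ factors as $\mc S_*\to\mc E\to\mc A$. Both functors preserve colimits, and the first preserves compact objects.

A strongly cocartesian $(n+1)$-cube in $\mc E$ is determined by its initial edges, so it is a filtered colimit of such cubes in $\mc B$ \cite[Prop.~5.3.5.15]{htt}. By Lemma~\ref{adic} these are cartesian in $\mc A$, hence in $\mc B$, hence in $\mc E$. So the identity of $\mc E$ is $n$-excisive, and $\mc E\to\mc P_n\mc E$ is fully faithful by Theorem~\ref{heuts}. Its image is closed under colimits and contains the image of $\Sigma^\infty_nS^0$ under $\mc P_n\mc S_*\to\mc P_n\mc E$. We obtain $\Lambda$ as the composite $\mc C_n\to\mc E\to\mc A$. Its values are adic by Lemma~\ref{adic}.

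The transition functors preserve colimits and $M$, so they induce functors between the categories $\mc E$ under $\mc S_*$. The last claim follows from the naturality in Theorem~\ref{heuts}.
\end{proof}

To compute the effect of $\Lambda$ on homotopy groups we use Goodwillie's description of the layers of a functor.

\begin{thm}[{\cite[\S\S2--3]{calc3}, \cite[\S\S6.1.2--6.1.4]{ha}}]\label{goodwillie}
Let $\mc C$ be pointed with finite colimits, and let $K\colon\mc C\to\mc S_*$ be reduced. The $k$-th cross effect of $P_kK$ is $\Omega^\infty\partial_kK$ for a unique symmetric functor $\partial_kK\colon\mc C^k\to\Sp$ preserving finite colimits in each variable. There are fiber sequences, natural in $K$ and $X$,
\[P_kK(X)\longrightarrow P_{k-1}K(X)\longrightarrow\Omega^\infty\Sigma\,\partial_kK(X,\dots,X)_{h\Sigma_k}.\]
\end{thm}

By construction, $P_k$ and $\partial_k$ commute with looping and with precomposition by functors preserving finite colimits. If $K$ preserves filtered colimits, so does $\partial_kK$.

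\begin{prop}\label{comparison}
For $X\in\mc C_n$ and $j\geq1$, the homomorphism $\pi_jX\to\pi_j\Map_{\mc A}(M,\Lambda X)$ induced by $\Lambda$ is a map of nilpotent groups, and it exhibits the target as $(\pi_jX)\inv m$.
\end{prop}

\begin{proof}
Consider the map of reduced functors $\mc C_n\to\mc S_*$ given by $\Lambda$,
\[H=\Map(\Sigma^\infty_nS^0,-)\longrightarrow G=\Map_{\mc A}(M,\Lambda-).\]
Both are $n$-excisive, by Theorem~\ref{heuts} and Lemma~\ref{adic}. So Theorem~\ref{goodwillie} builds $H(X)$ and $G(X)$ from a point by $n$ principal fibrations, and their fundamental groups are nilpotent. By exactness of localization and the five lemma, it suffices to show for $k\leq n$ that $\partial_kH\to\partial_kG$ exhibits its target as $\partial_kH\inv m$.

By \eqref{loops} we have $\Omega G=\Omega^{\infty+1}F_1\Lambda$, and $\gr_j\Lambda=D_j\gr_1\Lambda$ is $j$-homogeneous for $j\leq n$. Hence
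\begin{gather}
\Omega P_kG\simeq\Omega^{\infty+1}(F_1\Lambda/F_{k+1}\Lambda),\label{PkG}\\
\partial_kG(X_1,\dots,X_k)\simeq\bb L(k)\otimes\gr_1\Lambda X_1\otimes\dots\otimes\gr_1\Lambda X_k.\notag
\end{gather}
So $m$ is invertible on $\partial_kG$, and $\partial_kG$ preserves colimits in each variable. The functor $\partial_kH$ preserves them too, because $\Sigma^\infty_nS^0$ is compact. It is therefore enough to evaluate with every variable equal to $\Sigma^\infty_nS^0$ or, after suspending, to $\Sigma^\infty_nS^2$. Since $H\Sigma^\infty_n=P_n\id$, (L1) shows that the map to be studied has the form
\[\varphi\colon\Sigma^{2k}\bb L(k)\inv m\longrightarrow\Sigma^{2k}\bb L(k)\inv m.\]
Both sides are sums of $(k-1)!$ copies of $\bb S^{k+1}\inv m$. A surjection between free $\bb Z\inv m$-modules of the same finite rank is bijective, so $\varphi$ is an equivalence if it is onto on $\pi_{k+1}$.

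Let $W$ be a wedge of $k$ copies of $S^2$, with inclusions $e_1,\dots,e_k$. The cube defining a cross effect has compatible sections. So for $K=H\Sigma^\infty_n$ or $G\Sigma^\infty_n$, the group $\pi_{k+1}\partial_kK(S^2,\dots,S^2)$ is the subgroup of $\pi_{k+1}P_kK(W)$ killed by each of the $k$ maps that collapse one sphere. For $\sigma\in\Sigma_k$, the iterated Whitehead product
\[w_\sigma=[\cdots[e_{\sigma1},e_{\sigma2}],\dots,e_{\sigma k}]\in\pi_{k+1}W\]
is killed by each collapse, so it defines a class in the source of $\varphi$. By \eqref{PkG} its image is $h(w_\sigma)$ modulo $F_{k+1}$.

The algebra $\mc LW$ is free on the classes $u_i=h(e_i)$. By \eqref{PkG} the target of $\pi_{k+1}\varphi$ is the part of $\pi_{k+1}(F_1\mc LW/F_{k+1}\mc LW)$ of degree one in each $u_i$. By (L2) it is spanned by the brackets $[\cdots[u_{\sigma1},u_{\sigma2}],\dots,u_{\sigma k}]$. By Lemma~\ref{whitehead} each of these is a unit multiple of $h(w_\sigma)$. So $\pi_{k+1}\varphi$ is onto.
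\end{proof}

What remains is formal.

\begin{lem}\label{formal}
Let $\Phi\colon\mc C\rightleftarrows\mc D:\!\Psi$ be an adjunction with $\Psi$ conservative. Let $\mc C'\subset\mc C$ be a full subcategory which contains the image of $\Psi$ and on which the unit is an equivalence. Then $\Psi\colon\mc D\to\mc C'$ is an equivalence, which identifies $\Phi$ with a reflection onto $\mc C'$.
\end{lem}

\begin{proof}
By the triangle identity, $\Psi$ takes the counit to an equivalence. So the counit is an equivalence and $\Psi$ is fully faithful. Every $X\in\mc C'$ is equivalent to $\Psi\Phi X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
By Lemma~\ref{embedding}, we may regard $\mc D=\Alg(\tau_n\bb L)^{\geq1}\inv m$ as a full subcategory of $\mc A$ closed under colimits. It contains $\Lambda\Sigma^\infty_nS^1=\Sigma M$, by Proposition~\ref{MC}(2). So $\Lambda$ restricts to a colimit-preserving functor between presentable categories
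\[\Phi\colon\mc P_n\mc S_*^{\geq1}\longrightarrow\mc D.\]
Its right adjoint $\Psi$ satisfies $\pi_j\Psi B=\pi_0\Map_{\mc A}(\mc LS^j,B)$ for $j\geq1$. By \eqref{loops} this is $\pi_jB$, as a set for $j=1$ and as a group for $j\geq2$. In particular $\Psi$ is conservative.

The degree $m$ map of $S^j$ induces an equivalence on $\gr_1\mc LS^j$, hence on the adic algebra $\mc LS^j$. Therefore $\Psi B$ is local. On homotopy groups the unit $X\to\Psi\Phi X$ is the map of Proposition~\ref{comparison}, which is an isomorphism when $X$ is local. The unit then induces an equivalence on the loop spaces $\Map(\Sigma^\infty_nS^1,-)$, so it is an equivalence because $\Sigma_n^\infty S^1$ generates under colimits.

By Lemma~\ref{formal}, the local objects are reflective and $\Phi$ induces an equivalence $\mc P_n\mc S_*^{\geq1}\inv m\simeq\mc D$ preserving homotopy groups. These equivalences commute with the transition functors by Lemmas~\ref{embedding} and~\ref{extension}. Taking zigzag limits gives $\mc{FT}\simeq\mathrm{LazAlg}(\bb S)$.
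\end{proof}

\section{Truncating to the mild and tame ranges}\label{sec:mild}

Fix $r\geq2$ and put $s_n=(n+1)(r-1)$ for $n\geq0$. Let $\mc K$ be $\mc S_*$ or the category of algebras over $\bb L$, $\tau_n\bb L$ or $\bb L(\bb Z)$. Then $\mc K^{[r,s]}\inv m$ is reflective in $\mc K^{\geq r}$, and the reflection $X\mapsto t_sX\inv m$ has the expected effect on homotopy groups. For algebras this holds because, by (L1), the free algebra monad on $r$-connective spectra preserves the maps inverted by $t_s(-)\inv m$. In that case $\mc K^{[r,s]}\inv m$ is monadic over $\Sp^{[r,s]}\inv m$, with monad $E\mapsto t_s\,\mathrm{free}(E)\inv m$.

\begin{prop}\label{stagewise}
For admissible $(n,m)$ there are equivalences, compatible with the transition functors,
\[\mc S_*^{[r,s_n]}\inv m\simeq\Alg(\tau_n\bb L)^{[r,s_n]}\inv m\simeq\Alg(\bb L)^{[r,s_n]}\inv m.\]
For $r=2$ these categories are also compatibly equivalent to $\Alg(\bb L(\bb Z))^{[2,n+1]}\inv m$.
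\end{prop}

\begin{proof}
The sphere $S^r$ generates $\mc S_*^{\geq r}$ under colimits, and $\mc LS^r$ is free on a class of degree $r$. So we have a left adjoint
\[t_{s_n}\mc L\colon\mc S_*^{\geq r}\longrightarrow\Alg(\tau_n\bb L)^{[r,s_n]}\inv m.\]
By \eqref{loops} its right adjoint preserves homotopy groups, so it is conservative and lands in $\mc S_*^{[r,s_n]}\inv m$. For $r\leq j\leq s_n$ the unit induces
\[\pi_jX\longrightarrow\pi_j(P_n\id)(X)\longrightarrow\pi_jF_1\mc LX.\]
The first map is bijective, because $X\to(P_n\id)(X)$ is $(s_n+1)$-connected for $(r-1)$-connected $X$ (\cite[Ex.~4.3]{calc2}, \cite[\S1]{calc3}). The second inverts $m$, by Proposition~\ref{comparison}. Lemma~\ref{formal} gives the first equivalence. It commutes with the transition functors because $\mc L$ does.

The other equivalences are restriction along $\bb L\to\tau_n\bb L$ and along $\bb L\to\bb L(\bb Z)$. These functors commute with the right adjoints of the transition functors, so we only need to compare the truncated monads. For $k>n$ and $r$-connective $E$, the spectrum $D_kE$ is $(s_n+1)$-connective by \eqref{conn}. This settles $\tau_n\bb L$.

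The free $\bb L(\bb Z)$-algebra on $E$ is $H\bb Z\otimes\bigoplus_kD_kE$. The first $p$-torsion in $\pi_*\bb S$ is in degree $2p-3$, so the fiber of $\bb S\to H\bb Z$ is $(2n-1)$-connective after inverting $n!$. For $r=2$ the map of free algebras therefore has a $(2n+1)$-connective fiber, and $t_{n+1}$ takes it to an equivalence.
\end{proof}

\begin{lem}\label{gluing}
Let $\mc K$ be $\mc S_*$, $\Alg(\bb L)$ or $\Alg(\bb L(\bb Z))$. The following categories are equivalent:
\begin{enumerate}
\item the zigzag limit of the categories $\mc K^{[r,s_n]}\inv m$;
\item the full subcategory of $\mc K^{\geq r}$ on the $X$ such that $n!$ is invertible in $\pi_jX$ whenever $s_{n-1}<j\leq s_n$;
\item the localization of $\mc K^{\geq r}$ at the $r$-mild equivalences.
\end{enumerate}
\end{lem}

\begin{proof}
An object of (1) is a sequence $X_n\in\mc K^{[r,s_n]}\inv{n!}$ with equivalences $X_n\inv{(n+1)!}\simeq t_{s_n}X_{n+1}$. Define $\Phi$ from $\mc K^{\geq r}$ to (1) by $\Phi X=(t_{s_n}X\inv{n!})_n$. A map $\Phi X\to(X_n)$ is the same as a map from $X$ to $Y=\lim Y_n$, where
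\[Y_1=X_1,\qquad Y_{n+1}=Y_n\times_{t_{s_n}X_{n+1}}X_{n+1}.\]
The fiber of $Y_{n+1}\to Y_n$ is that of $X_{n+1}\to t_{s_n}X_{n+1}$, whose homotopy lies in degrees $s_n<j\leq s_{n+1}$. By induction $Y_n$ lies in $\mc K^{[r,s_n]}$ and $Y_n=t_{s_n}Y_{n+1}$. So $Y$ lies in $\mc K^{\geq r}$, and $(X_n)\mapsto Y$ is right adjoint to $\Phi$.

Let $s_{n-1}<j\leq s_n$. The same fiber sequences give $\pi_jY\cong\pi_jX_n$. For $n'\geq n$ we have $\pi_jX_{n'}\cong\pi_jX_n\inv{n'!}$, compatibly with the maps from $Y$. Hence the counit is an equivalence, and in degree $j$ the unit is $\pi_jX\to\pi_jX\inv{n!}$. So $\Phi$ is a reflection onto (2), and it inverts $f$ exactly when $\pi_jf\inv{n!}$ is bijective for all such $n$ and $j$. In this range a prime $p$ satisfies $j\leq p(r-1)$ if and only if $p>n$. These maps are therefore the $r$-mild equivalences.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{A} and~\ref{B}]
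Take zigzag limits in Proposition~\ref{stagewise} and apply Lemma~\ref{gluing}. Description (3) on both sides gives Theorem~\ref{B}. For $r=2$ the condition $s_{n-1}<j\leq s_n$ says that $n=j-1$, so the $2$-mild equivalences are the $2$-tame ones. Description (3) for spaces and description (2) for $\bb L(\bb Z)$-algebras give Theorem~\ref{A}.
\end{proof}

\end{document}
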